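\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\ep{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Expansion of the Fisher information]{A short proof of the Edgeworth-type expansion for the Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion of Bobkov, Chistyakov and G\"otze for the relative Fisher
information of normalized sums is derived from Plancherel's formula and one
elementary inequality for non-negative functions on a half-axis. The argument
also leads to a smaller remainder term.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

The Fisher information of a random variable $X$ is
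$I(X)=\int_{\{p>0\}}p'^2/p\,dx$ if $X$ has an absolutely continuous density $p$,
and is infinite otherwise. When $X$ has mean zero and variance one, its
distance to a standard normal variable $Z$, with density $\varphi$, is measured by
$$
I(X\|Z)=I(X)-1=\int_{\{p>0\}}\frac{(p'(x)+xp(x))^2}{p(x)}\,dx .
$$

Let $X_1,X_2,\dots$ be independent and identically distributed with $\E X_1=0$
and $\E X_1^2=1$, and put $Z_n=(X_1+\dots+X_n)/\sqrt n$. Johnson and Barron
[J-B] showed that $I(Z_n\|Z)\to0$ as soon as one of these distances is finite.
The rate $O(1/n)$ was obtained under a Poincar\'e inequality in [J-B] and
[A-B-B-N]. Under moment conditions alone, Bobkov, Chistyakov and G\"otze found a
full expansion [B-C-G1, Theorem 1.1]. Our purpose is to give a short and
self-contained proof of their result.

\begin{theorem}\label{main}
Suppose that $I(Z_{n_0})<\infty$ for some $n_0$, and that $\E|X_1|^s<\infty$ for
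an integer $s\ge2$. Then, as $n\to\infty$,
\begin{equation}\label{exp}
I(Z_n\|Z)=\sum_{j=1}^{[(s-2)/2]}\frac{c_j}{n^j}
+o\big(n^{-(s-2)/2}(\log n)^{-(s-3)_+/2}\big).
\end{equation}
\end{theorem}

To define the coefficients, write $\gamma_k$ for the cumulants of $X_1$ and $H_k$
for the monic Chebyshev--Hermite polynomials. For $1\le k\le s-2$, let
\begin{equation}\label{q}
q_k=\varphi\sum H_{k+2(r_1+\dots+r_k)}
\prod_{l=1}^k\frac1{r_l!}\Big(\frac{\gamma_{l+2}}{(l+2)!}\Big)^{r_l},
\end{equation}
the sum being over integers $r_l\ge0$ with $r_1+2r_2+\dots+kr_k=k$. Then
\begin{equation}\label{c}
c_j=\sum_{k=2}^{2j}(-1)^k\sum_{\substack{r_1+\dots+r_k=2j\\ r_l\ge1}}
\int(q_{r_1}'+xq_{r_1})(q_{r_2}'+xq_{r_2})\,q_{r_3}\cdots q_{r_k}\,
\frac{dx}{\varphi^{k-1}} .
\end{equation}
In particular, $c_1=\gamma_3^2/2$.

As in [B-C-G1], we cut the integral at points $\pm T$, with $T^2$ at most of order
$\log n$, and treat the central part by a local limit theorem. The difficulty is
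in the tails, where the density $p_n$ of $Z_n$ has no useful lower bound and may
vanish. In [B-C-G1] the tails are reduced to an integral of $p_n''\log p_n$.
Controlling the logarithm takes Stam's inequality and a series of estimates for
convolutions of two, three and five densities with finite Fisher information
(Sections 6--9 there). That proof also uses a non-uniform expansion of the
distribution function, and a separate tail estimate for $s=2$. The tail bound in
[B-C-G2, Corollary 4.2] rests on the convolution structure as well.

None of these tools is needed here. We use instead the inequality
$$
\int_T^\infty\frac{p'^2}{p}\,dx\le
\frac1{\sqrt T}\,\|3xp''+2p'\|_{L^2(T,\infty)},
$$
which holds for non-negative $p$ with $p'(T)\le0$ and mild decay at infinity.
On the right, $p$ enters linearly under a norm. So the Edgeworth approximation
can be substituted for $p_n$, and the error is controlled by Plancherel's formula.

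The principle behind this inequality is known. Square roots of non-negative
functions were studied by Glaeser [G], and Lions and Villani [L-V] bounded
$\|\nabla\sqrt p\|_4^2$ by the $L^2$-norm of the second derivatives of $p$.
In kinetic theory this is used to bound the Fisher information by a weighted
Sobolev norm, cf.\ Toscani and Villani [T-V]; see also [L, Lemma A.6], and [B]
for other bounds through Sobolev norms. What we add is a one-sided version whose
boundary term has the right sign, and the observation that it is accurate enough
for \eqref{exp}.

Combined with a classical estimate for distribution functions, the same argument
gives more.

\begin{theorem}\label{sharp}
If $I(Z_{n_0})<\infty$ for some $n_0$ and $\E|X_1|^s<\infty$ for a real $s\ge2$,
then \eqref{exp} holds with the remainder $o\big((n\log n)^{-(s-2)/2}\big)$.
\end{theorem}

For $s>2$ this gains a factor $\sqrt{\log n}$ over [B-C-G1, Theorem 14.1], and it
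matches the remainder known for the relative entropy [B-C-G3].

Sections 2--5 contain the whole proof of Theorem \ref{main}, including the local
limit theorem. Section 6 is needed for Theorem \ref{sharp} only.

\medskip
{\it Table of contents}

{\small
1. Introduction

2. Fisher information on a half-axis

3. Edgeworth-type expansions in $L^2$

4. The central interval

5. The tails. Proof of Theorem \ref{main}

6. Non-integer $s$. Proof of Theorem \ref{sharp}
}

\section{{\bf Fisher information on a half-axis}}

Ratios with denominator $p$ are taken to be zero where $p$ vanishes.

\begin{lemma}\label{half}
Let $p\ge0$ be of class $C^2$ on $[T,\infty)$, where $T>0$. If $p'(T)\le0$ and
$xp'(x)$ is bounded, then
$$
\int_T^\infty\frac{p'^2}{p}\,dx\le
\frac1{\sqrt T}\,\|3xp''+2p'\|_{L^2(T,\infty)} .
$$
\end{lemma}

\begin{proof}
Fix $\eta>0$, and put $v=p'^2/(p+\eta)$ and $b=3xp''+2p'$. Then
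$$
\Big(\frac{x^2p'^3}{p+\eta}\Big)'=xv\,b-(xv)^2\le\frac12\,b^2-\frac12\,(xv)^2 .
$$
The function being differentiated is non-positive at $T$ and tends to zero at
infinity. Integration therefore gives $\|xv\|_{L^2(T,\infty)}\le\|b\|_{L^2(T,\infty)}$.
By Cauchy's inequality, $\int_T^\infty v\,dx\le T^{-1/2}\|b\|_{L^2(T,\infty)}$.
Now let $\eta\downarrow0$.
\end{proof}

\section{{\bf Edgeworth-type expansions in $L^2$}}

From now on $\ep=n^{-1/2}$, $\jp x=1+|x|$, and $n$ is sufficiently large. The
constants $C$ and $N$ may change from line to line, and depend only on $s$ and
the law of $X_1$. Let $f$ be the characteristic function of $X_1$, so that $Z_n$
has characteristic function $f_n(t)=f(\ep t)^n$.

The hypothesis $I(Z_{n_0})<\infty$ is used just once. The density $p$ of $Z_{n_0}$
satisfies $p'=0$ a.e.\ on $\{p=0\}$, since these are points of minimum. Hence
$\int|p'|\,dx\le I(Z_{n_0})^{1/2}$ by Cauchy's inequality, and an integration by
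parts shows that $tf_{n_0}(t)$ is bounded. Thus, for some $\nu>0$,
\begin{equation}\label{decay}
|f(t)|^\nu\le C\jp t^{-4}.
\end{equation}
In particular $t^2f_n(t)$ is integrable, so $Z_n$ has a density $p_n$ of class
$C^2$. Put
$$
\varphi_s=\varphi+\sum_{k=1}^{s-2}\ep^kq_k,\qquad g=p_n-\varphi_s .
$$
The next lemma is a form of the classical local limit theorem (cf.\ [P, Ch.\ VII]
and [B-C-G1, Lemma 10.2]). We prove it by the usual Fourier method.

\begin{lemma}\label{llt}
As $n\to\infty$, \
$\Delta_n:=\sum_{l=0}^2\|\jp x^sg^{(l)}\|_2=o(\ep^{s-2})$.
\end{lemma}

\begin{proof}
Write $\hat g(t)=\int e^{itx}g(x)\,dx$. Up to a constant factor, $x^kg^{(l)}$ has
Fourier transform $(t^l\hat g)^{(k)}$. By Plancherel's formula, it is enough to
show that $\|\jp t^2\hat g^{(j)}\|_2=o(\ep^{s-2})$ for $0\le j\le s$.

Near the origin, $\log f(y)=-y^2/2+\sum_{k=3}^s\gamma_k(iy)^k/k!+\rho(y)$, where
$\rho\in C^s$ vanishes at zero together with its first $s$ derivatives. Let
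$\omega(y)=\max_{|z|\le y}|\rho^{(s)}(z)|$, so that $\omega(0+)=0$. For a small
fixed $\tau>0$ and $|t|\le\tau/\ep$, we have $f_n(t)=e^{-t^2/2+A+B}$ with
$$
A=A(\ep,t)=\sum_{k=1}^{s-2}\frac{\gamma_{k+2}}{(k+2)!}\,(it)^{k+2}\ep^k,
\qquad B=B(t)=\ep^{-2}\rho(\ep t).
$$
By Taylor's formula,
\begin{equation}\label{B}
|B^{(j)}(t)|\le\ep^{s-2}|t|^{s-j}\,\omega(\ep|t|),\qquad 0\le j\le s.
\end{equation}
Choose $\tau$ so small that, on this range of $t$, $|B|\le t^2/8$ and
$|A(\eta,t)|\le t^2/8$ for all $0\le\eta\le\ep$.

The function $H_k\varphi$ has Fourier transform $(it)^ke^{-t^2/2}$. So \eqref{q}
says that $\hat\varphi_s=e^{-t^2/2}P$, where $P$ is the Taylor polynomial of
$e^{A}$ in the variable $\ep$, of degree $s-2$. Therefore
$$
\hat g=e^{-t^2/2}\,(e^A-P)+e^{-t^2/2+A}\,(e^B-1).
$$
The $j$-th derivative of $e^A-P$ in $t$ is bounded by
$$
\ep^{s-1}\max_{0\le\eta\le\ep}\big|\partial_\eta^{s-1}\partial_t^j\,e^{A(\eta,t)}\big|
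\le C\ep^{s-1}\jp t^Ne^{t^2/8}.
$$
When the second summand of $\hat g$ is differentiated, each resulting term
contains either a derivative of $B$ or the factor $e^B-1$, and
$|e^B-1|\le|B|e^{|B|}$. Thus \eqref{B} yields
\begin{equation}\label{inner}
|\hat g^{(j)}(t)|\le C\ep^{s-2}\big(\ep+\omega(\ep|t|)\big)\jp t^Ne^{-t^2/4},
\qquad |t|\le\tau/\ep .
\end{equation}
By dominated convergence, this range contributes $o(\ep^{s-2})$ to the norm.

Next, $\sup_{|y|\ge\tau/2}|f(y)|<1$, since otherwise $|f|$ would be periodic,
contrary to \eqref{decay}. The first $s$ derivatives of $f$ are bounded, so
$|f_n^{(j)}(t)|\le Cn^s|f(\ep t)|^{n-s}$. Applying \eqref{decay} to $\nu$ of these
factors, and using the Gaussian decay of $\hat\varphi_s^{(j)}$, we get for some
$\kappa>0$
\begin{equation}\label{outer}
|\hat g^{(j)}(t)|\le Ce^{-\kappa n}\jp t^{-4},\qquad |t|\ge\tau/(2\ep).
\end{equation}
This range contributes an exponentially small amount.
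\end{proof}

\section{{\bf The central interval}}

Set $\delta=s\Delta_n+\ep^{s-3/2}$, so that $\delta=o(\ep^{s-2})$. The inequality
$\|v\|_\infty^2\le\|v\|_2\|v'\|_2$, applied to $v=\jp x^sg$ and $v=\jp x^sg'$,
shows that
\begin{equation}\label{sup}
|g(x)|\le\delta\jp x^{-s},\qquad |g'(x)|\le\delta\jp x^{-s}.
\end{equation}
Define the cutting point $T\ge\sqrt s$ by the equation
\begin{equation}\label{T}
T^s\varphi(T)=4\delta .
\end{equation}
Then $T\to\infty$ and $(s-2)\log n\le T^2\le C\log n$. In particular, any
positive power of $\ep$ times any power of $T$ tends to zero. For fixed $k$ and
large $T$, the minimum of $\jp x^k\varphi(x)$ on $[-T,T]$ is attained at the
endpoints, so
\begin{equation}\label{min}
\jp x^k\varphi(x)\ge4\delta\,T^{k-s},\qquad |x|\le T .
\end{equation}

Write $\varphi_s=(1+u)\varphi$, where $u=\sum_{k=1}^{s-2}\ep^ku_k$ and the
$u_k=q_k/\varphi$ are polynomials. On $[-T,T]$ we have
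$|u|+|u'|\le C\ep\jp x^N\le\sqrt\ep\le\frac14$. Also $|g|,|g'|\le\varphi/4$ there, by
\eqref{sup} and \eqref{min}. Since $p_n'=(u'-x(1+u))\varphi+g'$, it follows that
\begin{equation}\label{sign}
p_n,\ \varphi_s\ge\varphi/2\ \ \text{on }[-T,T],\qquad p_n'(T)<0<p_n'(-T).
\end{equation}

\begin{lemma}\label{centre}
We have
$$
\int_{-T}^T\frac{(p_n'+xp_n)^2}{p_n}\,dx
=\sum_{j=1}^{[(s-2)/2]}\frac{c_j}{n^j}+O(\delta T^{2-s}).
$$
\end{lemma}

\begin{proof}
Put $w=g'+xg$, so that $p_n'+xp_n=u'\varphi+w$. By \eqref{sign}, on $[-T,T]$
$$
\Big|\frac{(p_n'+xp_n)^2}{p_n}-\frac{u'^2\varphi}{1+u}\Big|
=\Big|\frac{2u'\varphi w+w^2}{p_n}-\frac{u'^2\varphi^2g}{p_n\varphi_s}\Big|
\le4|u'w|+4u'^2|g|+\frac{2w^2}{\varphi}.
$$
As $|w|,|g|\le\delta$, the first two terms on the right integrate to
$O(\sqrt\ep\,\delta T)=O(\delta T^{2-s})$. For the third, \eqref{min} with $k=2s-2$
gives
$$
\int_{-T}^T\frac{w^2}{\varphi}\,dx\le
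\frac{\|\jp x^{s-1}w\|_2^2}{4\delta T^{s-2}}\le\delta T^{2-s}.
$$

It remains to integrate $u'^2\varphi/(1+u)$. Expanding $1/(1+u)$ in a geometric
series, we have on $[-T,T]$
$$
\frac{u'^2}{1+u}=\sum_{j=2}^{s-2}\ep^ja_j+O(\ep^{s-1}\jp x^N),\qquad
a_j=\sum_{k=2}^j(-1)^k\sum_{\substack{r_1+\dots+r_k=j\\ r_l\ge1}}
u_{r_1}'u_{r_2}'u_{r_3}\cdots u_{r_k}.
$$
Multiply by $\varphi$, integrate, and extend the integrals of $a_j\varphi$ to the
whole line. The error is $O(\ep^{s-1}+\ep^2T^N\varphi(T))$, which is
$O(\delta T^{2-s})$ because $\ep^{s-1}\le\delta\sqrt\ep$ and $\varphi(T)\le\delta$.
By \eqref{q}, $u_k$ has the parity of $k$. Hence $a_j$ has the parity of $j$, and
the terms with odd $j$ integrate to zero. Finally, $u_k'\varphi=q_k'+xq_k$, so
$\int a_{2j}\varphi\,dx=c_j$ by \eqref{c}.
\end{proof}

\section{{\bf The tails. Proof of Theorem \ref{main}}}

\begin{lemma}\label{tail}
With $R=\int_{|x|>T}x^2g(x)\,dx$, we have
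$$
\int_{|x|>T}\frac{(p_n'+xp_n)^2}{p_n}\,dx\le C\delta T^{2-s}+2R .
$$
\end{lemma}

\begin{proof}
The integrand is at most $2p_n'^2/p_n+2x^2\varphi_s+2x^2g$. By symmetry it
suffices to estimate the first two terms over $x>T$. There
$|\varphi_s^{(l)}(x)|\le Cx^l(1+\ep x^N)\varphi(x)$ for $l\le2$. Recall that
$\int_T^\infty x^k\varphi^i\,dx\le C_kT^{k-1}\varphi(T)^i$ for $i=1,2$, and that
$\ep T^N\to0$. Hence
$$
\int_T^\infty x^2|\varphi_s|\,dx\le CT\varphi(T),\qquad
\|3x\varphi_s''+2\varphi_s'\|_{L^2(T,\infty)}\le CT^{5/2}\varphi(T).
$$
Also $\|3xg''+2g'\|_{L^2(T,\infty)}\le3\delta T^{1-s}$, by the definition of
$\delta$. In view of \eqref{sup} and \eqref{sign}, Lemma \ref{half} applies to
$p_n=\varphi_s+g$ and gives
$$
\int_T^\infty\frac{p_n'^2}{p_n}\,dx\le CT^2\varphi(T)+3\delta T^{1/2-s}.
$$
It remains to note that $T^2\varphi(T)=4\delta T^{2-s}$ by \eqref{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
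By Lemmas \ref{centre} and \ref{tail},
\begin{equation}\label{final}
I(Z_n\|Z)=\sum_{j=1}^{[(s-2)/2]}\frac{c_j}{n^j}+O\big(\delta T^{2-s}+|R|\big).
\end{equation}
If $s\ge3$, Cauchy's inequality gives
$|R|\le\delta\,\big(\int_{|x|>T}|x|^{4-2s}dx\big)^{1/2}\le C\delta T^{5/2-s}$.
Since $\delta=o(n^{-(s-2)/2})$ and $T^2\ge\log n$, the remainder in \eqref{final} is
$$
o\big(n^{-(s-2)/2}(\log n)^{-(s-5/2)/2}\big),
$$
which is slightly better than required. If $s=2$, then
$\int x^2g\,dx=\E Z_n^2-1=0$. So, by \eqref{sup} and \eqref{T},
$$
|R|=\Big|\int_{-T}^Tx^2g\,dx\Big|\le2\delta T=\tfrac12\,T^3\varphi(T)\to0,
$$
and the remainder is $o(1)$.
\end{proof}

\begin{remark}
Finiteness of $I(Z_{n_0})$ entered only through \eqref{decay}. Thus, when the
variance is finite, $I(Z_n)$ is finite for some $n$ if and only if
$|f(t)|=O(|t|^{-a})$ at infinity for some $a>0$. This recovers the criterion
$a)\Leftrightarrow d)$ of [B-C-G1, Theorem 1.3].
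\end{remark}

\section{{\bf Non-integer $s$. Proof of Theorem \ref{sharp}}}

Let $s=m+\alpha$ with an integer $m\ge2$ and $0\le\alpha<1$. We now put
$g=p_n-\varphi_m$.

\begin{lemma}\label{frac}
With this $g$, Lemma \ref{llt} holds for every real $s\ge2$.
\end{lemma}

\begin{proof}
Assume $\alpha>0$, and use the notation of Section 3 with $m$ in place of $s$. Let
$\lambda(h)=\E|X_1|^m\min(1,h|X_1|)$. By dominated convergence and Fubini's theorem,
\begin{equation}\label{lam}
\lambda(h)=o(h^\alpha)\ \ (h\to0),\qquad
\int_0^1\lambda(h)\,h^{-1-\alpha}\,dh<\infty .
\end{equation}
Since $\lambda$ is concave and increasing, we have
$\lambda(\ep|t|)\le\jp t\lambda(\ep)$ and $\ep\le C\lambda(\ep)$, as well as
$h\lambda(\ep)\le\lambda(\ep h)$ for $0<h\le1$.

The modulus of continuity of $f^{(m)}$ is at most $2\lambda$. Near zero,
$\rho^{(m)}-f^{(m)}/f$ is of class $C^1$, so the modulus of continuity of
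$\rho^{(m)}$ is at most $C\lambda$. In particular $\omega\le C\lambda$. Hence
\eqref{inner} and \eqref{outer} give, for all $t$ and $j\le m$,
\begin{equation}\label{size}
|\hat g^{(j)}(t)|\le C\ep^{m-2}\lambda(\ep)\jp t^{-4}.
\end{equation}
In particular, $\|g^{(l)}\|_2=o(\ep^{s-2})$ for $l\le2$. We claim that also
\begin{equation}\label{incr}
|\hat g^{(j)}(t+h)-\hat g^{(j)}(t)|\le C\ep^{m-2}\lambda(\ep h)\jp t^{-4},
\qquad 0<h\le1 .
\end{equation}

For $j<m$ this follows from \eqref{size}. For $j=m$, note that $[t,t+h]$ lies in
the range of \eqref{inner} or in that of \eqref{outer}. Separate the one term
containing a derivative of order $m$ of $\rho$ or $f$, by writing
$\hat g^{(m)}(t)=\ep^{m-2}K(t)\psi(\ep t)+L(t)$. In the first range $K=f_n$ and
$\psi=\rho^{(m)}$. In the second, $K(t)=f(\ep t)^{n-1}$ and $\psi=f^{(m)}$. The
function $L$ can be differentiated once more, and the estimates leading to
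\eqref{inner} and \eqref{outer} show that $L'$ obeys the bound \eqref{size}. The
same estimates give $|K(t)|\le C\jp t^{-4}$ and
$|K'(t')\psi(\ep t)|\le C\lambda(\ep)\jp t^{-4}$ for $t'\in[t,t+h]$. Since $\psi$
has modulus of continuity at most $C\lambda$, \eqref{incr} follows.

Apply Plancherel's formula to the increments of $(t^l\hat g)^{(m)}$, $l\le2$. By
\eqref{size} and \eqref{incr},
$$
\int|e^{ihx}-1|^2\,x^{2m}g^{(l)}(x)^2\,dx\le C\ep^{2m-4}\lambda(\ep h)^2 .
$$
Integrate this over $0<h<1$ with the weight $h^{-1-2\alpha}$. For $|x|\ge1$ we have
$\int_0^1|e^{ihx}-1|^2h^{-1-2\alpha}dh\ge|x|^{2\alpha}/C$. Hence, by \eqref{lam},
$$
\int_{|x|\ge1}|x|^{2s}g^{(l)}(x)^2\,dx\le
C\ep^{2s-4}\int_0^\ep\lambda(h)^2\,h^{-1-2\alpha}\,dh=o(\ep^{2s-4}).
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume $s>2$. Take $\delta=s\Delta_n+\ep^{s-2+(1-\alpha)/2}$, and let the sums
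in powers of $\ep$ in Sections 4--5 stop at $m-2$. The Taylor error in Lemma
\ref{centre} becomes $\ep^{m-1}\le\delta\ep^{(1-\alpha)/2}$, which is still
$O(\delta T^{2-s})$. Nothing else in Lemmas \ref{centre} and \ref{tail} depends on $s$
being an integer, and $[(m-2)/2]=[(s-2)/2]$. So \eqref{final} remains valid.

To estimate $R$, put
$G(x)=\int_{-\infty}^xg\,dy=\P\{Z_n\le x\}-\int_{-\infty}^x\varphi_m\,dy$. We use
the following classical result ([O-P] for $s<3$, and [P, Ch.\ VI, Theorem 2,
p.\ 168] for $s\ge3$): if $\E|X_1|^s<\infty$ and
$\limsup_{|t|\to\infty}|f(t)|<1$, then $\sup_x\jp x^s|G(x)|=o(\ep^{s-2})$. It
applies by \eqref{decay}, and gives
$$
\int_T^\infty x^2g\,dx=-T^2G(T)-2\int_T^\infty xG(x)\,dx=o(\ep^{s-2}T^{2-s}).
$$
The negative half-axis is handled in the same way. As $T^2\ge(s-2)\log n$, the
remainder in \eqref{final} is $o\big((n\log n)^{-(s-2)/2}\big)$.
\end{proof}

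\end{document}
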